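\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{letteredtheorem}{Theorem}
\renewcommand{\theletteredtheorem}{\Alph{letteredtheorem}}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\overline{\mathcal{M}}}
\newcommand{\sL}{\mathfrak{sl}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\SymNef}{\operatorname{SymNef}}

\begin{document}

\title[Extremality of $\sL_n$ level 1 conformal blocks divisors]
{A short proof of the extremality of $\sL_n$ level 1 conformal blocks divisors on $\M_{0,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
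\subjclass[2020]{Primary 14H10; Secondary 14D21, 14E30}
\keywords{moduli of curves, conformal blocks, nef cone}

\begin{abstract}
Arap, Gibney, Stankewicz, and Swinarski proved that the nontrivial conformal blocks divisors for $\sL_n$, level 1, and equal weights span extremal rays of the symmetric nef cone of $\M_{0,n}$. We give a short proof which treats all of these divisors at once. The $F$-curves on which such a divisor has degree zero yield a linear recursion with at most four independent solutions. Three solutions can be written down, and this leaves room for only one divisor class up to scaling.
\end{abstract}

\maketitle

\section{Introduction}

Conformal field theory is a rich source of nef divisors on the moduli space $\M_{0,n}$ of stable $n$-pointed rational curves. To a simple Lie algebra, a level, and $n$ dominant weights compatible with that level, Tsuchiya, Ueno, and Yamada attached a vector bundle of conformal blocks \cite{TUY}. Fakhruddin showed that on $\M_{0,n}$ these bundles are globally generated, and he computed their Chern classes \cite{Fakh}.

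In this note we consider the first Chern class $D^n_{1,j}$ of the bundle for $\sL_n$ and level $1$ in which every marked point carries the fundamental weight $\omega_j$. It lies in the cone $\SymNef(\M_{0,n})$ of nef classes fixed by the symmetric group $S_n$. Our purpose is to reprove the main theorem of \cite{AGSS}.

\begin{letteredtheorem}[Arap, Gibney, Stankewicz, Swinarski]\label{extremal}
If $2\le j\le \lfloor \frac n2\rfloor$, then $D^n_{1,j}$ generates an extremal ray of $\SymNef(\M_{0,n})$.
\end{letteredtheorem}

As in \cite{AGSS}, we deduce this from a stronger statement about $F$-curves, the one-dimensional strata of $\M_{0,n}$.

\begin{letteredtheorem}\label{line}
Let $2\le j\le \lfloor \frac n2\rfloor$. Then $D^n_{1,j}\ne0$, and a class in $\Pic(\M_{0,n})_\R^{S_n}$ which has degree zero on every $F$-curve $F$ with $D^n_{1,j}\cdot F=0$ is a multiple of $D^n_{1,j}$.
\end{letteredtheorem}

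Equivalently, among the $F$-curves on which $D^n_{1,j}$ has degree zero, the largest number that are independent as functionals on symmetric classes is $\lfloor \frac n2\rfloor-2$. The proof in \cite{AGSS} selects such a family, expands its members in a basis of curves, and row reduces the resulting matrix. It treats separately the cases $j\le 4$, $j\mid n$, $\lfloor n/j\rfloor\ge3$, and $\lfloor n/j\rfloor=2$. In the arXiv version, the last of these has thirteen subcases.

We instead regard the coefficients of a symmetric divisor as a function $f$ on $\{1,\dots,n\}$, and set aside the condition $f(x)=f(n-x)$. Having degree zero on an $F$-curve of shape $(a,b,c,d)$ then expresses $f(a+b+c)$ through earlier values of $f$. All but four values are determined in this way (Lemma \ref{existence}). On the other hand, the relations we use are satisfied by $x$, $x^2$, and $x\lceil jx/n\rceil$ (Lemma \ref{solutions}), and no nontrivial combination of these three functions comes from a divisor. At most one dimension remains.

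We now comment on related work. Giansiracusa identified $D^n_{1,j}$, up to scaling, with the pullback of a polarization on a GIT quotient of configurations of points on rational normal curves \cite{Gian}; his argument takes the independence proved in \cite{AGSS} as an input. Giansiracusa and Gibney extended the GIT description to arbitrary weights \cite{GG}. Fedorchuk obtained the same divisors from cyclic covers \cite{FedCyclic} and gave a combinatorial proof that they are semiample \cite{FedSemiample}. We are not aware of an earlier proof of Theorem \ref{extremal} for all $n$ and $j$ that is independent of \cite{AGSS}.

Two features of our setup appear in these papers. The description of symmetric divisors by functions on $\Z/n\Z$, the expression \eqref{difference} below, and the special role of $x(n-x)$ are in \cite[\S3]{FedSemiample}. The division of the contracted $F$-curves into two kinds, which are the cases $t=0$ and $t=2$ in the proof of Lemma \ref{solutions}, is in \cite[Prop.~4.2]{Gian}. What we add is the dimension count using solutions that are not symmetric. No result of \cite{AGSS} is used.

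\textit{Outline of the paper:} Section \ref{background} recalls the standard facts on which both the original proof and ours rest. Section \ref{tools} contains three elementary lemmas, and Section \ref{proofs} proves Theorems \ref{extremal} and \ref{line}.

\section{Background: symmetric divisors, \texorpdfstring{$F$}{F}-curves, and conformal blocks}\label{background}

Throughout, we work over $\mathbb C$ and fix integers $n$ and $j$ with $2\le j\le n/2$. We write $[n]=\{1,\dots,n\}$ and $k=\lfloor n/j\rfloor$. Note that $2\le k\le n/2\le n-2$.

\subsection{Symmetric divisors and \texorpdfstring{$F$}{F}-curves}
For $2\le i\le\lfloor \frac n2\rfloor$, let $B_i$ be the sum of the boundary divisors whose general curve has $i$ marked points on one component and $n-i$ on the other. These classes are a basis of $\Pic(\M_{0,n})_\R^{S_n}$; see \cite{KM}. We encode a class $E=\sum\alpha_iB_i$ by the function $f_E\colon[n]\to\R$ given by
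\begin{equation}\label{fE}
f_E(1)=f_E(n-1)=f_E(n)=0,\qquad f_E(i)=f_E(n-i)=\alpha_i\quad\text{for } 2\le i\le\lfloor \tfrac n2\rfloor.
\end{equation}
The map $E\mapsto f_E$ is linear and injective.

By a \emph{triple} we mean a triple $(a,b,c)$ of positive integers with $a+b+c\le n$. For a triple and any function $f\colon[n]\to\R$, put
\begin{equation}\label{difference}
\Delta f(a,b,c)=f(a+b+c)-f(a+b)-f(a+c)-f(b+c)+f(a)+f(b)+f(c).
\end{equation}

Classes of $F$-curves correspond to partitions of $[n]$ into four nonempty sets. We write $F_{a,b,c,d}$ for any $F$-curve whose sets have sizes $a,b,c,d$. In our notation, the intersection formula of Keel and McKernan reads as follows.

\begin{proposition}[{\cite[Cor.~4.4]{KM}}]\label{KMformula}
For every $E\in\Pic(\M_{0,n})_\R^{S_n}$, we have $E\cdot F_{a,b,c,d}=-\Delta f_E(a,b,c)$.
\end{proposition}

\subsection{The divisors \texorpdfstring{$D^n_{1,j}$}{Dn1j}}
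We need only the following information about conformal blocks.

\begin{proposition}[{\cite[Lemma 2.5 and Prop.~5.2]{Fakh}}]\label{Fformula}
The class $D^n_{1,j}$ is nef. If $\nu_1,\dots,\nu_4\in\{0,\dots,n-1\}$ are the residues of $ja,jb,jc,jd$ modulo $n$, then
\[
D^n_{1,j}\cdot F_{a,b,c,d}=
\begin{cases}
\min\{\nu_1,\dots,\nu_4,\,n-\nu_1,\dots,n-\nu_4\}&\text{if }\sum\nu_i=2n,\\
0&\text{otherwise.}
\end{cases}
\]
\end{proposition}

Thus this degree is nonzero exactly when the $\nu_i$ are all nonzero and add up to $2n$.

\section{Tools: good triples and their relations}\label{tools}

Define $h\colon[n]\to\Z$ by
\[
h(x)=\left\lceil \frac{jx}{n}\right\rceil-1.
\]
Then $h(x)=0$ if and only if $x\le k$. Since $k\ge2$ and $j<n$, we have
\begin{equation}\label{values}
h(1)=h(2)=0,\qquad h(n-1)=h(n)=j-1.
\end{equation}

\begin{definition}
A triple $(a,b,c)$ is \emph{good} if $h(a+b+c)\ne h(a)+h(b)+h(c)+1$.
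\end{definition}

Good triples give $F$-curves on which $D^n_{1,j}$ has degree zero.

\begin{lemma}\label{vanishing}
If $(a,b,c)$ is a good triple with sum $m<n$, then $D^n_{1,j}\cdot F_{a,b,c,n-m}=0$.
\end{lemma}

\begin{proof}
Suppose that the degree is nonzero. By Proposition \ref{Fformula}, none of $ja,jb,jc,jm$ is divisible by $n$, so the residues $\nu_i$ are
\[
ja-nh(a),\qquad jb-nh(b),\qquad jc-nh(c),\qquad n-jm+nh(m).
\]
By the same proposition their sum is $2n$. This gives $h(m)=h(a)+h(b)+h(c)+1$, so the triple is not good.
\end{proof}

Next we show that good triples exist for all but two of the possible sums.

\begin{lemma}\label{existence}
If $3\le m\le n$ and $m\notin\{k+1,k+2\}$, then some good triple has sum $m$.
\end{lemma}

\begin{proof}
Otherwise $h(a)+h(b)+h(c)=h(m)-1$ for every triple with sum $m$. For $2\le x\le m-2$, comparing the triples $(1,x,m-1-x)$ and $(2,x-1,m-1-x)$ gives
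\[
h(x)-h(x-1)=h(2)-h(1)=0.
\]
Hence $h(m-2)=h(1)=0$, and the triple $(1,1,m-2)$ now gives $h(m)=1$. Therefore $m-2\le k<m$, contrary to hypothesis.
\end{proof}

Finally, we exhibit some functions which satisfy all the relations given by good triples.

\begin{lemma}\label{solutions}
Let $p,q,r\in\R$ and $f(x)=x\,\bigl(p+qx+rh(x)\bigr)$. Then $\Delta f(a,b,c)=0$ for every good triple $(a,b,c)$.
\end{lemma}

\begin{proof}
For any function of the form $f(x)=x\,u(x)$, the expression \eqref{difference} is the sum of
\[
a\,\bigl[u(a+b+c)-u(a+b)-u(a+c)+u(a)\bigr]
\]
and the two terms obtained from it by cyclically permuting $a,b,c$. Goodness does not depend on the order of $a,b,c$, so it suffices to show that the bracket vanishes. This is clear for $u(x)=p+qx$, and it remains to treat $u=h$.

Put $e(x,y)=h(x+y)-h(x)-h(y)$. By the definition of $h$, this number is $0$ or $1$. Now
\[
t:=h(a+b+c)-h(a)-h(b)-h(c)=e(a,b)+e(a+b,c)=e(a,c)+e(a+c,b),
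\]
and $t\neq1$ because the triple is good. So either $t=0$ and these four values of $e$ are all $0$, or $t=2$ and they are all $1$. The bracket for $u=h$ equals $e(a+b,c)-e(a,c)$, which is therefore zero.
\end{proof}

\section{Extremality of the divisors \texorpdfstring{$D^n_{1,j}$}{Dn1j}}\label{proofs}

\begin{proof}[Proof of Theorem \ref{line}]
Write $D=D^n_{1,j}$. Since $kj\le n<(k+1)j<2n$, the residues $\nu_i$ for the curve $F_{1,1,k-1,n-k-1}$ are $j$, $j$, $(k-1)j$, and $2n-(k+1)j$. They are nonzero and add up to $2n$, so $D\ne0$ by Proposition \ref{Fformula}.

Consider three vector spaces of functions on $[n]$:
\begin{align*}
V&=\{f : \Delta f(a,b,c)=0\text{ for every good triple }(a,b,c)\},\\
U&=\{x\mapsto x\,(p+qx+rh(x)) : p,q,r\in\R\},\\
W&=\{f_E : E\in\Pic(\M_{0,n})_\R^{S_n},\ E\cdot F=0\text{ for every $F$-curve $F$ with }D\cdot F=0\}.
\end{align*}
Since $0\neq f_D\in W$, it is enough to prove that $\dim W\le1$.

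\emph{Both $U$ and $W$ lie in $V$.} For $U$ this is Lemma \ref{solutions}. Let $f_E\in W$, and let $(a,b,c)$ be a good triple. If $a+b+c<n$, then $\Delta f_E(a,b,c)=0$ by Lemma \ref{vanishing} and Proposition \ref{KMformula}. If $a+b+c=n$, the same holds because $f_E(n)=0$ and $f_E(n-x)=f_E(x)$ for $x=a,b,c$.

\emph{We have $\dim V\le4$.} Let $f\in V$. For each $m\in[n]$ other than $1$, $2$, $k+1$, and $k+2$, Lemma \ref{existence} provides a good triple with sum $m$. Its relation expresses $f(m)$ in terms of values of $f$ at smaller integers. By induction, $f$ is determined by $f(1)$, $f(2)$, $f(k+1)$, and $f(k+2)$.

\emph{We have $\dim U=3$ and $U\cap W=0$.} Suppose that $x\,(p+qx+rh(x))$ belongs to $W$. By \eqref{fE} it vanishes at $1$, $n-1$, and $n$, so \eqref{values} gives
\[
p+q=0,\qquad p+q(n-1)+r(j-1)=0,\qquad p+qn+r(j-1)=0.
\]
The last two equations give $q=0$. Then $p=0$, and $r=0$ because $j\ge2$. This applies in particular to the zero function, so both assertions follow.

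Therefore $\dim W\le\dim V-\dim U\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{extremal}]
The class $D^n_{1,j}$ is symmetric, nef, and nonzero. Suppose that $D^n_{1,j}=E_1+E_2$ with $E_1,E_2\in\SymNef(\M_{0,n})$. If $F$ is an $F$-curve with $D^n_{1,j}\cdot F=0$, then $E_1\cdot F$ and $E_2\cdot F$ are nonnegative with sum zero, so both vanish. By Theorem \ref{line}, $E_1$ and $E_2$ are multiples of $D^n_{1,j}$.
\end{proof}

We used only that $E_1$ and $E_2$ are nonnegative on $F$-curves. So, as in \cite{AGSS}, the ray is also extremal in the cone of all symmetric classes with that property.

\begin{example}
Let $n=12$ and $j=5$, so that $k=2$. The values of $h$ on $1,\dots,12$ are
\[
0,\ 0,\ 1,\ 1,\ 2,\ 2,\ 2,\ 3,\ 3,\ 4,\ 4,\ 4.
\]
No good triple has sum $3$ or $4$. Good triples with sums $5,\dots,12$ are
\[
(1,2,2),\ (2,2,2),\ (1,1,5),\ (2,2,4),\ (1,3,5),\ (2,2,6),\ (2,2,7),\ (1,1,10).
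\]
The space $V$ is spanned by $x$, $x^2$, $xh(x)$, and the function with values
\[
0,\ 20,\ 27,\ 32,\ 46,\ 36,\ 46,\ 32,\ 27,\ 20,\ 0,\ 0,
\]
which spans $W$. Proposition \ref{Fformula} gives $D^{12}_{1,5}\cdot F_{1,1,1,9}=3$, and hence
\[
D^{12}_{1,5}=\tfrac1{11}\,(20B_2+27B_3+32B_4+46B_5+36B_6).
\]
\end{example}

\end{document}
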